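\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\I}{\mathrm{i}}
\newcommand{\U}{{\rm U}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Herm}{{\rm Herm}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\spn}{{\rm span}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}

\title{The distance between the Alekseev-Meinrenken diffeomorphism\\ and the Riemann-Hilbert map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu related the Alekseev-Meinrenken diffeomorphism to Boalch's Riemann-Hilbert map by an asymptotic formula, for a fixed $n\times n$ Hermitian residue, near a caterpillar point. This paper finds the optimal error bound independent of $n$, valid for all residues and on the whole chamber of irregular terms. It also shows that the remainder in Xu's formula misses a logarithm, and computes the term that repairs it.
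\end{abstract}

\section{Introduction and the main results}

Let $\Herm(n)$ be the space of $n\times n$ Hermitian matrices, regarded as the linear Poisson manifold $\mathfrak u(n)^*$. Let $\Herm^+(n)$ be the positive definite ones, regarded as the dual Poisson Lie group $\U(n)^*$. By a theorem of Ginzburg and Weinstein \cite{GW}, these two Poisson manifolds are isomorphic. We measure how far apart two of the known isomorphisms are.

The first isomorphism comes from integrable systems. Write $\lambda^{(k)}_1\ge\dots\ge\lambda^{(k)}_k$ for the eigenvalues of the upper left $k\times k$ corner $A^{(k)}$ of $A$, and put $\mu^{(k)}_i=\log\lambda^{(k)}_i$ on $\Herm^+(n)$. These are the Gelfand-Tsetlin maps \cite{GS,FR}. Let $\Herm_0(n)$ be the set where the eigenvalues of successive corners interlace strictly, and let $\pi^{(k)}_j$ be the spectral projectors of $A^{(k)}$. The Thimm torus $T(1)\times\dots\times T(n-1)$ acts freely on $\Herm_0(n)$: an element $(\tau_1,\dots,\tau_k)\in T(k)$ conjugates $A$ by $\sum_j\tau_j\pi^{(k)}_j\in\U(k)\subset\U(n)$. We denote this action by $\bullet$.

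\begin{thm}[\cite{AM}]
Exactly one diffeomorphism $\Gamma_{AM}\colon\Herm(n)\to\Herm^+(n)$ satisfies $\mu\circ\Gamma_{AM}=\lambda$, commutes with the Thimm action, and maps each component of the set of real matrices in $\Herm_0(n)$ into itself. It is a Poisson isomorphism.
\end{thm}

The second isomorphism comes from the Stokes matrices $S_\pm(u,A)$ of the system
\begin{equation}\label{Stokeseq}
\frac{dF}{dz}=\Big(\I u-\frac{1}{2\pi\I}\frac Az\Big)F,\qquad u\in U_{\rm id}:=\{\diag(u_1,\dots,u_n)\mid u_1<\dots<u_n\}.
\end{equation}

\begin{thm}[\cite{Boalch}]\label{Boalchthm}
For each $u\in U_{\rm id}$, the map $\nu(u)\colon A\mapsto\nu(u,A)=S_-(u,A)S_+(u,A)$ is a Poisson isomorphism from $\Herm(n)$ onto $\Herm^+(n)$.
\end{thm}

Let $n\ge3$. Put $t_k=u_k-u_{k-1}$, and $\ep_k=t_k/t_{k+1}$ for $2\le k\le n-1$. Xu \cite{Xu} constructed explicit Poisson diffeomorphisms $\psi(u)$ of $\Herm(n)$, which move each point along its Thimm orbit (see Section \ref{sec:prod}). The main theorem of that paper \cite[Theorem 1.3]{Xu} asserts that, for fixed $n$ and $A$,
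\begin{equation}\label{Xuformula}
\Gamma_{AM}(\psi(u,A))=\nu(u,A)+\sum_{k=2}^{n-1}\Oh(\ep_k)\qquad\text{as all }\ep_k\to0 .
\end{equation}

We estimate the error for all $n$, $u$ and $A$ at once. Write $\|\cdot\|$ for the Hilbert-Schmidt norm, and $|\cdot|$ for the operator norm and the length of a vector. Unless we say otherwise, \emph{the constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $\Oh$ are absolute}. In particular they do not depend on $n$. The position of $u$ in the chamber enters only through
\[
\eta(u)=\max_{2\le k\le n-1}\eta_k,\qquad \eta_k=\log\frac{u_{k+1}-u_1}{u_{k+1}-u_k}.
\]
If all $\ep_k\le\frac12$, then $\eta(u)\asymp\max_k\ep_k$. Set
\[
\Err(u,R)=\sup_{\|A\|\le R}\big\|\log\nu(u,A)-\log\Gamma_{AM}(\psi(u,A))\big\|,\qquad
\omega(\eta,R)=\eta R+\eta R^2\log\Big(2+\frac1\eta\Big).
\]

\begin{thm}\label{mainthm}
\begin{itemize}
\item[(a)] For all $n\ge3$, $u\in U_{\rm id}$ and $R>0$,
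\[
\Err(u,R)\lesssim R\,\min\{1,\omega(\eta(u),R)\}.
\]
\item[(b)] The reverse inequality holds for all $n\ge 3$, $u$ and $R$ with $\eta(u)R^3\le1$.
\item[(c)] For all $\eta,R>0$ there are $n$ and $u$ with $\eta(u)\le\eta$ and $\Err(u,R)\gtrsim R\min\{1,\omega(\eta,R)\}$.
\end{itemize}
\end{thm}

So, up to an absolute factor, (a) is the best bound independent of $n$, in the whole range of $\eta$ and $R$. It involves the maximum of the $\ep_k$ in place of their sum. It also contains a logarithm that is absent from \eqref{Xuformula}. The next theorem shows that \eqref{Xuformula} fails as stated for almost every $A$, and corrects it.

\begin{thm}\label{logthm}
Fix $A\in\Herm_0(n)$. For $2\le k\le n-1$, let $\xi^{(k)}_j$ be the $k$-th coordinate of the vector $\pi^{(k)}_j(A_{1,k+1},\dots,A_{k,k+1})^T$. Let $\tau(u,A)$ be the element of the Thimm torus with components $\tau^{(1)}_1=1$ and
\[
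\tau^{(k)}_j=\exp\Big(\I\,c^{(k)}_j\,\ep_k\log\frac1{\ep_k}\Big),\qquad
c^{(k)}_j=\frac1\pi\,{\rm Im}\sum_{l=1}^k\frac{\xi^{(k)}_j\,\overline{\xi^{(k)}_l}}{2\pi+\I(\lambda^{(k)}_j-\lambda^{(k)}_l)} .
\]
Then, as all $\ep_k\to0$, and with constants depending on $A$,
\begin{equation}\label{corrected}
\nu(u,A)=\Gamma_{AM}\big(\tau(u,A)\bullet\psi(u,A)\big)+\sum_{k=2}^{n-1}\Oh(\ep_k).
\end{equation}
For almost every $A$, the difference $\nu(u,A)-\Gamma_{AM}(\psi(u,A))$ has exact order $\sum_k\ep_k\log(1/\ep_k)$.
\end{thm}

One can also compare the two isomorphisms on their common source. There is a unique Poisson automorphism $\Theta(u)$ of $\Herm(n)$ such that
\[
\nu(u)=\Gamma_{AM}\circ\psi(u)\circ\Theta(u).
\]
Here no logarithm appears, and we obtain the exact order for each individual $n$ and $u$.

\begin{thm}\label{Thetathm}
For all $n\ge3$, $u\in U_{\rm id}$ and $R>0$,
\[
\sup_{\|A\|\le R}\|\Theta(u,A)-A\|\asymp R\,\min\{1,\eta(u)(R+R^2)\}.
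\]
\end{thm}

Thus the approximation breaks down when $\|A\|$ is large. Its action variables, however, remain accurate at every scale.

\begin{thm}\label{actionthm}
For all $u\in U_{\rm id}$, $A\in\Herm(n)$, $2\le k\le n-1$ and $1\le i\le k$,
\[
\big|\mu^{(k)}_i(\nu(u,A))-\lambda^{(k)}_i(A)\big|\le\sqrt{\frac{u_k-u_1}{u_{k+1}-u_1}}\;\big(\lambda^{(n)}_1(A)-\lambda^{(n)}_n(A)\big).
\]
For every $n$, $u$ and $k$, the statement becomes false if the right hand side is divided by $28$.
\end{thm}

In particular, $\hbar\,\mu^{(k)}_i(\nu(u/\hbar,A/\hbar))$ tends to $\lambda^{(k)}_i(A)$ as $\eta_k\to0$, uniformly in $\hbar>0$. This is the WKB scaling studied in \cite{ANXZ}. We do not determine the best numerical constants in these theorems, nor the order of $\Err(u,R)$ for an individual $u$ when $\eta(u)R^3>1$.

Besides \cite{Xu}, the closest earlier work is \cite{Xu1}. There Xu defines the boundary value of a Hermitian solution of the isomonodromy equation, with a remainder $\sum_k\Oh(\ep_k)$ for each fixed solution, and expresses the monodromy through it. This extends Jimbo's formula for Painlev\'e VI \cite{Jimbo}. Tang and Xu \cite{TX} construct generic complex solutions by convergent series. Our construction of $\Theta(u)$ uses the iterated limit of these two papers. More recently, Liu \cite[Section 4]{Liu} recovered the limiting product of connection matrices by splitting off one index at a time, as we also do. To our knowledge, the dependence of the error on $n$ and on the size of $A$ has not been determined before. To remove the dependence on $n$, we show that the errors attached to different indices are almost orthogonal. One step of this argument borrows the positive commutator method from scattering theory \cite{Kato}.

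\vspace{2mm}
Section \ref{sec:prelim} collects the facts we need about connection matrices and isomonodromy deformation. Section \ref{sec:linear} studies the linear system and proves Theorems \ref{mainthm} and \ref{logthm}. Section \ref{sec:nonlinear} studies the isomonodromy equation and proves Theorems \ref{Thetathm} and \ref{actionthm}.

\section{Connection matrices and isomonodromy deformation}\label{sec:prelim}

Section \ref{sec:can} fixes our conventions, Section \ref{sec:prod} writes $\Gamma_{AM}\circ\psi(u)$ through a product of connection matrices, and Section \ref{sec:iso} recalls the isomonodromy equation. From now on we replace $A$ by $2\pi A$, so that \eqref{Stokeseq} reads
\begin{equation}\label{ode}
F'=\I(u+A/z)F .
\end{equation}
This changes only the absolute constants in Theorems \ref{mainthm} and \ref{Thetathm}, and the inequality in Theorem \ref{actionthm} is homogeneous.

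\subsection{Canonical solutions}\label{sec:can}

We use \eqref{ode} only for $z>0$. Let $u$ be real diagonal, possibly with repeated entries, and let $[A]_u$ be the orthogonal projection of $A$ to the centralizer of $u$. There are unique solutions $F_0(z;u,A)$ and $F_+(z;u,A)$ with
\[
F_0\,z^{-\I A}\to1\quad(z\to0),\qquad F_+\,z^{-\I[A]_u}e^{-\I uz}\to1\quad(z\to+\infty).
\]
Both are unitary. The \emph{connection matrix} $C(u,A)=F_+^{-1}F_0$ is continuous in $A$, and for $u\in U_{\rm id}$ the monodromy relation says that
\[
\nu(u,2\pi A)=e^{2\pi N(u,A)},\qquad N(u,A):=\Ad(C(u,A))A .
\]
See \cite{Boalch,Xu1} and \cite[Section 2]{Xu}. By uniqueness, $C$ is unchanged when a scalar is added to $u$ or $A$, and it respects orthogonal direct sums. Also, for $t>0$ and any unitary $g$ commuting with $u$,
\begin{equation}\label{scaling}
C(u,gAg^{-1})=g\,C(u,A)\,g^{-1},\qquad C(tu,A)=t^{\I[A]_u}C(u,A)\,t^{-\I A}.
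\end{equation}
The second formula comes from $F_+(z;tu,A)=F_+(tz;u,A)t^{-\I[A]_u}$ and $F_0(z;tu,A)=F_0(tz;u,A)t^{-\I A}$. Finally, differentiating $F_0(z;u',A)^{-1}F_0(z;u,A)$ gives
\begin{equation}\label{Duhamel}
|F_0(z;u,A)-F_0(z;u',A)|\le z\,|u-u'| .
\end{equation}

\subsection{The product formula}\label{sec:prod}

Let $e_1,\dots,e_n$ be the standard basis and $E_k=e_ke_k^*$. Let $\delta_kA$ be the matrix that keeps the corner $A^{(k)}$ and the diagonal of $A$, and is zero elsewhere. For $u\in U_{\rm id}$ put
\[
C_k=C_k(A)=C(u,\delta_kA),\qquad D_k=D_k(A)=C(t_kE_k,\delta_kA),\qquad N_0(u,A)=\Ad(D_2\cdots D_n)A .
\]
Both $C_k$ and $D_k$ lie in $\U(k)\subset\U(n)$. Moreover $C_2=D_2$ and $C_n=C(u,A)$. The next proposition is all that we use about $\psi$ and $\Gamma_{AM}$. It does not depend on the estimate \eqref{Xuformula}.

\begin{pro}[{\cite[Sections 2.5 and 3.2--3.4]{Xu}}]\label{Xuprop}
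Let $n\ge2$. The map $\Gamma_{AM}\circ\psi(u)$ is a diffeomorphism that intertwines the Gelfand-Tsetlin maps and the Thimm actions. With $u_*=\diag(1,2,\dots,n)$, it is given by
\[
\Gamma_{AM}(\psi(u,2\pi A))=\exp2\pi N_0\big(u_*,\Ad(g_1\cdots g_{n-1})A\big),\qquad g_1=t_2^{\,\I\delta_1A},\quad g_k=\ep_k^{-\I\delta_kA}\ \ (k\ge2).
\]
\end{pro}

\begin{lem}\label{insert}
For $1\le k\le n-1$, let $g_k\in\U(k)\times\U(1)^{n-k}$ commute with $\delta_kA$. Then
\[
N_0\big(u,\Ad(g_1\cdots g_{n-1})A\big)=\Ad(g_1D_2\,g_2D_3\cdots g_{n-1}D_n)A,\qquad D_k=D_k(A).
\]
\end{lem}
\begin{proof}
The map $\delta_k$ commutes with conjugation by $\U(k)\times\U(1)^{n-k}$, and $\delta_k\delta_{k+1}=\delta_k$. Downward induction gives $\delta_k\Ad(g_k\cdots g_{n-1})A=\delta_kA$. Hence $A'=\Ad(g_1\cdots g_{n-1})A$ satisfies $\delta_kA'=\Ad(g_1\cdots g_{k-1})\delta_kA$. By \eqref{scaling}, $D_k(A')=\Ad(g_1\cdots g_{k-1})D_k(A)$. Now multiply these identities.
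\end{proof}

Apply the lemma at $u_*$, with the $g_k$ of Proposition \ref{Xuprop}. Since $D_k=t_k^{\I\delta_{k-1}A}C(E_k,\delta_kA)\,t_k^{-\I\delta_kA}$ by \eqref{scaling}, we get
\[
\Gamma_{AM}(\psi(u,2\pi A))=e^{2\pi N_0(u,A)} .
\]
So we have to compare $N$ with $N_0$. For $2\le k\le n-1$, define $W_k\in\U(k+1)$ by
\begin{equation}\label{Wk}
C_{k+1}=C_kW_kD_{k+1},\qquad\text{so that}\qquad C(u,A)=D_2W_2D_3\cdots W_{n-1}D_n .
\end{equation}
We write $\beta_k$ for the length of $(A_{1,k+1},\dots,A_{k,k+1})$, and
\[
\sigma_k=\frac{u_k-u_1}{t_{k+1}}=e^{\eta_k}-1=\ep_k(1+\sigma_{k-1}),\qquad\sigma_1=0 .
\]
Note that $2\sum_k\beta_k^2\le\|A\|^2$, and that $W_k=D_{k+1}=1$ if $\beta_k=0$.

\subsection{Isomonodromy deformation}\label{sec:iso}

\begin{pro}[{\cite{JMU}; see also \cite[Sections 2.3 and 2.4]{Xu}}]\label{iso}
Let $u(t)$, $t\ge t_0$, be a smooth path in $U_{\rm id}$. Define $\Phi$ and $J$ by $\Phi(t_0)=A$, $J(t_0)=1$ and
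\begin{equation}\label{isoeq}
\dot\Phi=\I[V,\Phi],\qquad\dot J=\I VJ,\qquad V_{ij}=\frac{\dot u_i-\dot u_j}{u_i-u_j}\Phi_{ij}\ \ (i\ne j),\qquad V_{ii}=0 .
\end{equation}
Then $\Phi=JAJ^{-1}$, and $C(u(t),\Phi(t))J(t)$ is constant. In particular $N(u(t),\Phi(t))$ is constant.
\end{pro}

Indeed, $F_+$ and $F_0J$ both solve $\partial_tF=\I(z\dot u+V)F$. The solution exists along the whole path because $\|\Phi\|$ is constant.

\section{The error of the caterpillar approximation}\label{sec:linear}

Section \ref{sec:one} analyses a single factor $W_k$. Section \ref{sec:upper} sums the errors, Section \ref{sec:log} extracts the logarithmic term, and Section \ref{sec:lower} proves the lower bounds.

\subsection{Splitting off one index}\label{sec:one}

In this subsection we fix $k$ and work in the upper left corner of size $k+1$. Let $e=e_{k+1}$ and $E=E_{k+1}$. For $v\in\mathbb C^k$ put $\hat v=ve^*+ev^*$. Write
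\[
A=\begin{pmatrix}X&b\\ b^*&a\end{pmatrix}=\Delta+\hat b,\qquad\beta=|b|,\qquad\sigma=\sigma_k,
\]
and fix any $\rho\ge\max\{1,4|A|\}$. Let $d=\diag\big((u_k-u_i)/t_{k+1}\big)_{i\le k}$, extended by zero when necessary, so that $0\le d\le\sigma$. Put $d^0=0$, $d^1=d$ and $u^j=E-d^j$. By \eqref{scaling},
\[
W_k=\Ad(t_{k+1}^{\I\Delta})W,\qquad W:=C(u^1,\Delta)^{-1}C(u^1,A)\,C(u^0,A)^{-1}.
\]

We treat $\hat b$ as a perturbation. For $j=0,1$ let
\[
G_j=F_0(z;u^j,\Delta),\qquad Y_j=C(u^j,\Delta)^{-1}F_+(z;u^j,A)^{-1}G_j,\qquad T_j=G_j^{-1}F_0(z;u^j,A).
\]
These matrices are unitary, $Y_j(\infty)=1$ and $T_j(0)=1$. Since $C(u^0,\Delta)=1$, we have $W=Y_1T_1T_0^{-1}Y_0^{-1}$. So $M=Y_1Y_0^{-1}$ satisfies, by \eqref{Duhamel},
\begin{equation}\label{WM}
|W-M(z)|=|T_1(z)-T_0(z)|\le2\sigma z .
\end{equation}

We have $G_0=\diag(z^{\I X},e^{\I z}z^{\I a})$ and $G_1=\diag(Q(z)z^{\I X},e^{\I z}z^{\I a})$, where $Q=\sum_mQ_mz^m$ is unitary, $Q_0=1$ and $(m-\I\,\ad_X)Q_m=-\I dQ_{m-1}$. As $(m-\I\,\ad_X)^{-1}=\int_0^1s^{m-1}\Ad(s^{-\I X})\,ds$, we get $|Q_m|\le\sigma^m/m!$. Put $\chi=(Q^*-1)/z$. Using also \eqref{Duhamel},
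\begin{equation}\label{chi}
|\chi|\le\min\{\sigma,2/z\},\qquad|\chi'|\le\sigma^2\ \text{ for }\sigma z\le1,\qquad\chi(0)=\I S,\qquad S:=(1-\I\,\ad_X)^{-1}d=S^* .
\end{equation}
Let $\theta_0=e^{\I z}z^{\I(a-X)}$, $\theta_1=\theta_0Q^*$ and $q_j=\theta_jb$. Then $G_j^{-1}\hat bG_j=\hat q_j$, so $Y_j'=-\I Y_j\hat q_j/z$. Therefore
\begin{equation}\label{Mprime}
M'=-\I Y_1\hat pY_0^{-1},\qquad p:=\frac{q_1-q_0}{z}=\theta_0\chi b,\qquad M(0)=W,\qquad M(\infty)=1 .
\end{equation}
We shall integrate by parts with the following identity, valid for any vector function $r$:
\begin{equation}\label{parts}
-\I Y_1\widehat{r'}\,Y_0^{-1}=-\big(\I Y_1\hat rY_0^{-1}\big)'+\frac1zY_1(\hat q_1\hat r-\hat r\hat q_0)Y_0^{-1}.
\end{equation}

\begin{lem}\label{osc}
\begin{itemize}
\item[(a)] $|Y_j-1|\lesssim\beta\rho/z$ for all $z>0$, and $|Y_j-1|\lesssim\beta(1+\log(\rho/z))$ for $z\le\rho$.
\item[(b)] If $\rho\le1/\sigma$, then on $[\rho,1/\sigma]$ we can write $p=-r_0'+p_0$, where
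\[
\int_\rho^{1/\sigma}|p_0|\,dz\lesssim\sigma\beta,\qquad|r_0+\theta_0Sb|\lesssim\sigma\beta\Big(\frac\rho z+\sigma z\Big).
\]
\item[(c)] The function $r(z)=\int_z^\infty p$ satisfies $|r(z)|\lesssim\beta\min\{\sigma,1/z\}$ for $z\ge\rho$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\theta_j'=\I\theta_jK_j/z$ with $K_j=z(1+d^j)+a-X$. For $z\ge\rho$ we have $|a-X|\le z/2$, so $K_j\ge z/2$. Hence $v=K_j^{-1}b$ satisfies $|v|\le2\beta/z$, and $v'=-z^{-1}(1-K_j^{-1}(a-X))v$ satisfies $|v'|\le4\beta/z^2$. Since $q_j/z=-\I\theta_j'v$, integration by parts gives
\begin{equation}\label{tail}
\Big|\int_z^\infty q_j(x)\frac{dx}x\Big|\le\frac{6\beta}z,\qquad z\ge\rho .
\end{equation}
Integrating by parts in $Y_j(z)-1=\I\int_z^\infty Y_j\hat q_j\,dx/x$, and using $|Y_j'|=\beta/z$, we obtain $|Y_j-1|\lesssim\beta(1+\beta)/z\lesssim\beta\rho/z$ for $z\ge\rho$. For $z\le\rho$, integrate $|Y_j'|$ from $z$ to $\rho$, and note that $1+\log(\rho/z)\le\rho/z$. This proves (a).

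For (b), put $h=zK_0^{-1}\chi b$, $r_0=\I\theta_0h$ and $p_0=\I\theta_0h'$. Then $p=-r_0'+p_0$. The matrix $zK_0^{-1}=(1+(a-X)/z)^{-1}$ is $1+\Oh(\rho/z)$, and its derivative is $\Oh(\rho/z^2)$. By \eqref{chi},
\[
|h-\I Sb|\lesssim\sigma\beta(\rho/z+\sigma z),\qquad|h'|\lesssim\sigma\beta(\rho/z^2+\sigma),
\]
which proves (b). Part (c) follows from \eqref{tail} if $z\ge1/\sigma$, and from \eqref{tail} and (b) otherwise.
\end{proof}

\begin{pro}\label{structure}
There are $v\in\mathbb C^k$ and a matrix $\Rem$ such that
\[
W=1+\I\hat v+\I\int_1^\rho Y_1\hat pY_0^{-1}dz+\Rem,\qquad|v|\lesssim\eta_k\beta,\qquad
\|\Rem\|\lesssim\eta_k\beta^2\Big(\log\Big(2+\frac1{\eta_k}\Big)+\eta_k+\log\rho\Big).
\]
In particular $W_k\to1$ as $\sigma_k\to0$, uniformly for bounded $A$.
\end{pro}
\begin{proof}
By \eqref{Mprime}, $W-1=\I\int_0^\infty Y_1\hat pY_0^{-1}dz$. Since $\eta_k=\log(1+\sigma)$, the function $\varphi(z)=\min\{\sigma,1/z\}$ satisfies
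\[
\varphi(1)\le\int_0^1\varphi\,dz\lesssim\eta_k,\qquad\int_0^1\varphi\log\frac1z\,dz\lesssim\eta_k+\eta_k^2,\qquad\int_1^\infty\varphi\,\frac{dz}z\lesssim\eta_k\log\Big(2+\frac1{\eta_k}\Big).
\]
We have $|p|\le2\beta\varphi$. By Lemma \ref{osc}(a), the interval $(0,1)$ contributes $\I\int_0^1\hat p\,dz$, up to an error of Hilbert-Schmidt norm $\Oh(\eta_k\beta^2(1+\eta_k+\log\rho))$. By \eqref{parts}, with $r$ as in Lemma \ref{osc}(c), the interval $(\rho,\infty)$ contributes
\[
\I\,(Y_1\hat rY_0^{-1})(\rho)+\int_\rho^\infty Y_1(\hat q_1\hat r-\hat r\hat q_0)Y_0^{-1}\frac{dz}z .
\]
The first term is $\I\hat r(\rho)+\Oh(\eta_k\beta^2)$. The second has Hilbert-Schmidt norm $\Oh(\beta^2\int_1^\infty\varphi\,dz/z)$. Take $v=\int_0^1p\,dz+r(\rho)$.
\end{proof}

\begin{pro}\label{leading}
If $\sigma\rho^2\le1$, then
\[
\Big|W-1-\int_{\rho^2}^{1/\sigma}z^{-\I X}[S,bb^*]\,z^{\I X}\frac{dz}z\Big|\lesssim\sigma\rho^2\min\{1,\beta\},
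\]
where the $k\times k$ integral is extended by zero.
\end{pro}
\begin{proof}
Call a term negligible if it is bounded by a constant times the right hand side. Since $\beta\le\rho$, any $\Oh(\sigma\beta\rho)$ is negligible. The difference $W-M(\rho^2)$ is negligible by \eqref{WM} and $|M'|\le\sigma\beta$. So is $M(1/\sigma)-1$, by Lemma \ref{osc}(a).

On $[\rho^2,1/\sigma]$, insert Lemma \ref{osc}(b) into \eqref{Mprime} and use \eqref{parts}. The contribution of $p_0$ and the boundary terms are $\Oh(\sigma\beta)$. What remains is
\[
\int_{\rho^2}^{1/\sigma}Y_1(\hat q_1\hat r_0-\hat r_0\hat q_0)Y_0^{-1}\frac{dz}z .
\]
Replace $Y_j$ by $1$, $q_1$ by $q_0$, and $r_0$ by $-\theta_0Sb$. The cost is at most a constant times
\[
\int_{\rho^2}^{1/\sigma}\sigma\beta^2\Big(\frac{\rho^2}z+\sigma z\Big)\frac{dz}z\le2\sigma\beta^2,
\]
which is negligible. Finally, $-[\widehat{\theta_0b},\widehat{\theta_0Sb}]=\theta_0[S,bb^*]\theta_0^*=z^{-\I X}[S,bb^*]z^{\I X}$.
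\end{proof}

\subsection{Proof of Theorem \ref{mainthm}(a)}\label{sec:upper}

Let $\|A\|\le R$, $\eta=\eta(u)$, $\omega=\omega(\eta,R)$ and $\rho=\max\{1,4R\}$. Since $\|N-N_0\|\le2R$, we may assume that $\omega$ is less than a small absolute constant. Then $\eta R\le1$ and $\eta R^2\le1$, so $\log\rho\lesssim\log(2+1/\eta)$.

Put $P_k=D_{k+1}\cdots D_n$ and $P_n=1$. As $\|N-N_0\|\le2R\|C_n-P_1\|$, it is enough to show that
\begin{equation}\label{telescope}
C_n-P_1=\sum_{k=2}^{n-1}C_k(W_k-1)P_k
\end{equation}
has Hilbert-Schmidt norm $\Oh(\omega)$. We insert the three terms of Proposition \ref{structure} in turn.

\vspace{2mm}
{\bf Step 1. The remainders and the linear terms.}
The function $\eta\log(2+1/\eta)$ is increasing, and $\sum\beta_k^2\le R^2$. So the remainders $\Rem$ contribute $\Oh(\omega)$.

Conjugation by $t_{k+1}^{\I\Delta}$ preserves the form and the size of $\hat v$. So the linear terms contribute
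\[
\I\sum_kC_k(v_ke_{k+1}^*+e_{k+1}v_k^*)P_k,\qquad|v_k|\lesssim\eta\beta_k .
\]
The vectors $C_ke_{k+1}=e_{k+1}$ are orthonormal, and so are the vectors $P_k^*e_{k+1}=P_1^*e_{k+1}$. Hence this sum has norm at most $2(\sum|v_k|^2)^{1/2}\lesssim\eta R$.

If $R\le\frac14$, then $\rho=1$ and we are done. Assume now that $R>\frac14$. Then $\bar\sigma:=\max_k\sigma_k\le2\eta\le\frac12$, because $\omega$ is small.

\vspace{2mm}
{\bf Step 2. Reduction of the integral terms to a Bessel inequality.}
The vector $e_{k+1}$ is an eigenvector of $G_0$ and $G_1$. By the definition of $Y_j$ and the scaling rules of Section \ref{sec:can}, the integral terms contribute
\begin{equation}\label{middle}
\sum_k\int_1^\rho\big(\phi^1_k\,x_k^*+y_k\,(\phi^0_k)^*\big)\,dz
\end{equation}
to \eqref{telescope}. Here $x_k(z)$ and $y_k(z)$ are vectors of length $|p|\le\bar\sigma\beta_k$, and
\begin{align*}
\phi^1_k(z)&=F_+(z/t_{k+1};u,\delta_{k+1}A)^{-1}e_{k+1},\\
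\phi^0_k(z)&=P_{k+1}^{-1}F_0(z/t_{k+1};t_{k+1}E_{k+1},\delta_{k+1}A)^{-1}e_{k+1}.
\end{align*}
We claim that for $j=0,1$ and every unit vector $\zeta\in\mathbb C^n$,
\begin{equation}\label{Bessel}
\sum_k\int_1^\rho|\phi^j_k(z)^*\zeta|^2dz\lesssim\rho .
\end{equation}
Granting this, each half of \eqref{middle} is the product of an operator of norm $\Oh(\sqrt\rho)$ and an operator of Hilbert-Schmidt norm at most $(\rho\sum\bar\sigma^2\beta_k^2)^{1/2}$. So \eqref{middle} has norm $\Oh(\rho\bar\sigma R)=\Oh(\eta R^2)$, as required.

\vspace{2mm}
{\bf Step 3. Proof of the Bessel inequality.}
Consider a vector solution of $f'=\I(\tilde u+\tilde A/x)f$ with $|f|\le1$, where $\tilde u\ge0$ is diagonal and $\tilde A$ is a corner of $A$. The matrix $H=x\tilde u+\tilde A+\rho$ satisfies $H\ge\rho/2$ and commutes with $\tilde u+\tilde A/x$. So $h=H^{-1}f$ satisfies
\begin{equation}\label{Kato}
\frac d{dx}(f^*h)=-h^*\tilde uh,\qquad0\le f^*h\le2/\rho,\qquad|h|\le2/\rho .
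\end{equation}
Moreover $f_{k+1}=(x\tilde u_{k+1}+\rho)h_{k+1}+(\tilde Ah)_{k+1}$. If $t_{k+1}\le\tilde u_{k+1}\le2t_{k+1}$, it follows that
\begin{equation}\label{local}
\int_1^\rho|f_{k+1}(z/t_{k+1})|^2dz\lesssim\rho^2\int_0^\infty\tilde u_{k+1}|h_{k+1}|^2dx+\frac{|Ae_{k+1}|^2}\rho .
\end{equation}
The last terms add up over $k$ to at most $R^2/\rho\le\rho$.

For $j=0$, let $\zeta_k\in\mathbb C^k$ consist of the first $k$ coordinates of $P_k\zeta$, and put $\ell_k=\zeta_k^*(A^{(k)}+\rho)^{-1}\zeta_k\in[0,2/\rho]$. Take $\tilde u=t_{k+1}E_{k+1}$, $\tilde A=A^{(k+1)}$ and $f=F_0\zeta_{k+1}=F_+D_{k+1}\zeta_{k+1}$. Then $f^*h$ tends to $\ell_{k+1}$ as $x\to0$. It tends to $\ell_k$ as $x\to\infty$, because $H^{-1}\to\diag((A^{(k)}+\rho)^{-1},0)$. By \eqref{Kato}, the integral on the right of \eqref{local} equals $\ell_{k+1}-\ell_k$. Summing over $k$ gives \eqref{Bessel}.

For $j=1$, translate $u$ so that $u_1=0$. This changes $\phi^1_k$ only by a phase, and gives $u_{k+1}=(1+\sigma_k)t_{k+1}$. Take $\tilde u=u$, $\tilde A=A$ and $f=F_+(x;u,A)\zeta$, the same solution for all $k$. Then \eqref{Kato} and \eqref{local} give \eqref{Bessel} for the vectors $\phi_k=F_+(z/t_{k+1};u,A)^{-1}e_{k+1}$. It remains to compare $\phi_k$ with $\phi_k^1$. Lemma \ref{osc}(a) for $Y_1$, at the index $l$, says that
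\[
|F_+(x;u,\delta_{l+1}A)-F_+(x;u,\delta_lA)|\lesssim\frac{\beta_l\rho}{x\,t_{l+1}} .
\]
Since $t_{k+1}/t_{l+1}\le\bar\sigma^{\,l-k}$, we get $|\phi^1_k-\phi_k|\lesssim\rho\sum_{l>k}\bar\sigma^{\,l-k}\beta_l$ for $z\ge1$. By Young's inequality,
\[
\sum_k|\phi^1_k-\phi_k|^2\lesssim(\rho\bar\sigma R)^2\lesssim(\eta R^2)^2\le1 .
\]
So \eqref{Bessel} holds for $\phi^1_k$ too. This proves part (a). \qed

\subsection{Proof of Theorem \ref{logthm}}\label{sec:log}

We evaluate the integral in Proposition \ref{leading}. As a $k\times k$ matrix, $d=\ep_k(1-E_k)+\Oh(\ep_k\sigma_{k-1})$. So, up to an error of that size, $S$ is a scalar minus $\ep_k(1-\I\,\ad_X)^{-1}E_k$.

Suppose that $e_k$ and $b$ lie in an $X$-invariant subspace on which $X$ has simple eigenvalues $\lambda_j$, with projectors $\pi_j$. Put $\xi_j=e_k^*\pi_jb$. Then
\begin{equation}\label{cj}
-\pi_j\big[(1-\I\,\ad_X)^{-1}E_k,\,bb^*\big]\pi_j=\I c_j\pi_j,\qquad c_j=2\,{\rm Im}\sum_l\frac{\xi_j\bar\xi_l}{1+\I(\lambda_j-\lambda_l)} .
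\end{equation}
The entries with $j\ne l$ are multiplied by $\int z^{-\I(\lambda_j-\lambda_l)}dz/z$, which has modulus at most $2/|\lambda_j-\lambda_l|$. Replacing $A$ by $A/2\pi$ turns $c_j$ into the number $c_j^{(k)}$ of the theorem.

Now fix $A\in\Herm_0(n)$, and let the constants in the rest of this proof depend on $A$. The projectors commute with $\Delta$, and $\log(1/\sigma_k\rho^2)=\log(1/\ep_k)+\Oh(1)$. So Proposition \ref{leading} gives
\[
W_k=g_k+\Oh(\ep_k+\sigma_{k-1}),\qquad g_k=\exp\Big(\I\,\ep_k\log\frac1{\ep_k}\sum_jc_j\pi_j\Big).
\]
By \eqref{Wk} and Lemma \ref{insert} with $g_1=1$,
\[
N(u,A)=N_0\big(u,\Ad(g_2\cdots g_{n-1})A\big)+\sum_k\Oh(\ep_k).
\]
Here $\Ad(g_2\cdots g_{n-1})A=\tau\bullet A$. Exponentiating, and using the Thimm equivariance of $\Gamma_{AM}\circ\psi(u)$ and of $\Gamma_{AM}$, we obtain \eqref{corrected}.

As $u$ varies, the point $\Gamma_{AM}(\psi(u,A))$ stays in one compact fibre of $\mu$, on which the torus acts freely. So $\tau$ moves this point by a distance comparable to $\sum_k|c^{(k)}|\,\ep_k\log(1/\ep_k)$. On $\Herm_0(n)$ all $\xi^{(k)}_j$ are nonzero, and $T(k)$ rotates their phases independently. Hence, for $k\ge2$, $c^{(k)}_1$ is a nonconstant trigonometric polynomial on every Thimm orbit, and it vanishes only on a null set. This proves the last assertion. \qed

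\begin{rmk}
Formula \eqref{Xuformula} is derived in \cite{Xu} by inverting the asymptotic relation between a solution of the isomonodromy equation and its boundary value. The map $A\mapsto\Ad(\ep_k^{-\I\delta_kA})A$ has Lipschitz constant of order $\log(1/\ep_k)$ on balls, so the inversion enlarges the remainder by that factor. The explicit formula for $\Gamma_{AM}$ in \cite{Xu} does not use this step.
\end{rmk}

\subsection{Proof of Theorem \ref{mainthm}(b) and (c)}\label{sec:lower}

In this subsection $\Err(u,R)$ stands for $\sup_{\|A\|\le R}\|N-N_0\|$. The following lemma converts an error in the connection matrix into an error in $N$.

\begin{lem}\label{detect}
In the notation of Section \ref{sec:one}, suppose that $a=0$ and $Xb=0$. Let $f\in\ker X$ be a unit vector orthogonal to $b$, and let $N'=\Ad(D_{k+1})A$. Then $\|\Ad(Z)N'-N'\|\ge|b^*Zf|$ for every $Z\in\U(k+1)$.
\end{lem}
\begin{proof}
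The subspaces $\mathbb Cf$ and $\spn(b,e)$ are invariant under $A$ and $E$, hence under $D_{k+1}$. So $N'f=0$, and $N'$ preserves $\spn(b,e)$ with eigenvalues $\pm\beta$. Therefore $|(\Ad(Z)N'-N')Zf|=|N'Zf|\ge|b^*Zf|$.
\end{proof}

{\bf Step 1. Two examples of small rank.}
Fix $u$, and choose $k$ with $\eta_k=\eta:=\eta(u)$. First take
\begin{equation}\label{ex1}
A=aE_{k+1}+\tfrac R2\,(e_1e_{k+1}^*+e_{k+1}e_1^*),\qquad a=\min\{R/2,1/\eta\}.
\end{equation}
Then $N$ and $N_0$ are values of the $2\times2$ map $N$, with the gaps $u_{k+1}-u_1$ and $t_{k+1}$ respectively. By \eqref{scaling}, $N=\Ad(e^{\I\eta aE_{k+1}})N_0$, and the modulus of the $(1,k+1)$ entry does not depend on the gap. For the gap $1$, the $2\times2$ map is a diffeomorphism by Theorem \ref{Boalchthm}. It preserves the unit ball and fixes the diagonal matrices. So that modulus is $\gtrsim R$ when $R\le1$, and
\begin{equation}\label{low1}
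\Err(u,R)\gtrsim R\min\{1,\eta R\}\qquad\text{for }R\le1 .
\end{equation}

Next take $A=be_{k+1}^*+e_{k+1}b^*$ with $b=\frac R2(e_1+e_k)$, so that $\beta=R/\sqrt2$. The only nontrivial factors in \eqref{Wk} are $W_k=W$ and $D_{k+1}$. Here $S=d$. With $f=(e_1-e_k)/\sqrt2$ we have $b^*[d,bb^*]f=-\sigma\beta^3/2$. Let $\rho=\max\{1,4R\}$. If $\sigma\rho^2\le1$, then Lemma \ref{detect} and Proposition \ref{leading} give
\begin{equation}\label{low2}
\Err(u,R)\ge\frac{\sigma R^3}{4\sqrt2}\log\frac1{\sigma\rho^2}-\Oh\big(\sigma R^2(1+R)\big).
\end{equation}

Now assume $\eta R^3\le1$, and let $\eta_0$ be a small absolute constant. If $\eta\ge\eta_0$, then $R\lesssim1$ and $\omega\asymp\eta R$, so \eqref{low1} at the radius $\min\{R,1\}$ suffices. If $\eta<\eta_0$, then $\sigma\asymp\eta$ and $\log(1/\sigma\rho^2)\ge\frac14\log(2+1/\eta)$. For $R\ge1$ the main term of \eqref{low2} dominates its error term. For $R\le1$ the error term is $\Oh(\Err(u,R))$ by \eqref{low1}. In both cases $\Err(u,R)\gtrsim R\omega$. This proves (b).

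\vspace{2mm}
{\bf Step 2. Reductions for (c).}
By (b) we may assume $\eta>R^{-3}$. If $R$ is at most an absolute constant, apply (b) with $\eta(u)=R^{-3}$, noting that $\omega(R^{-3},R)\ge R^{-2}$. So let $R$ be large. After decreasing $\eta$ we may also assume that $\omega=\omega(\eta,R)$ is at most a small absolute constant. Then
\[
R^{-3}<\eta\le R^{-2},\qquad\omega\asymp\eta R^2\log R .
\]
Let $m$ be the integer part of a small absolute constant times $R^{2/3}$. We shall chain $m$ blocks of size $3$, so that their logarithmic phase errors accumulate on a single vector. Below, $o(1)$ refers to $R\to\infty$.

\vspace{2mm}
{\bf Step 3. The block.}
Let $\delta=e^{-\pi m}$. Take an orthonormal basis $w,v,v'$ of $\mathbb C^3$ in which $w$ and $v$ are positive multiples of $(1,0,-\delta)^T$ and $(\delta,\delta,1)^T$. Put $N_*=m(vv^*-v'v'^*)$. The $2\times2$ corner of $e^{2\pi N_*}$ is
\[
\begin{pmatrix}2&1\\1&1\end{pmatrix}+o(1).
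\]
Given gaps $t_2,t_3>0$, Proposition \ref{Xuprop} provides $A_*\in\Herm(3)$ with $N_0(u,A_*)=N_*$. Its eigenvalues are $m,0,-m$. Its entry $a_*=(A_*)_{11}$ and the eigenvalues $\lambda_1,\lambda_2$ of its corner $X$ satisfy
\[
e^{2\pi a_*}=2+o(1),\qquad e^{2\pi\lambda_{1,2}}=\tfrac12(3\pm\sqrt5)+o(1).
\]
It follows that $|\pi_je_2|\asymp1$ and $|\pi_jb|^2=|\det(\lambda_j-A_*)|/(\lambda_1-\lambda_2)\asymp m^2$. So $|\xi_j|\asymp m$ in \eqref{cj}, and $c_2=-c_1$.

By \eqref{scaling} and Lemma \ref{insert}, multiplying $t_3$ by $s$ replaces $A_*$ by $\Ad(s^{-\I\delta_2A_*})A_*$. This multiplies $\xi_1\bar\xi_2$ by $s^{-\I(\lambda_1-\lambda_2)}$. Multiplying both gaps by $s$ conjugates $A_*$ by a diagonal unitary, and changes neither $a_*$ nor $c_1$. Hence we can fix the ratio $\ep=t_2/t_3$ so that
\[
\eta\lesssim\ep\le\eta/2,\qquad|c_1|\asymp m^2 .
\]

Let $f=(D_2D_3)^{-1}w$, a unit vector in $\ker A_*$. The numbers $p_j=e_1^*\Ad(D_2)(\pi_j)e_1$ have sum $1$. They satisfy $\sum_jp_je^{2\pi\lambda_j}=e^{2\pi a_*}$, by Proposition \ref{Xuprop} for $n=2$. So $p_1-p_2=1/\sqrt5+o(1)$, and therefore
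\begin{equation}\label{block}
D_2D_3f=e_1+\Oh(\delta),\qquad(D_3f)^*(\pi_1-\pi_2)D_3f=\tfrac1{\sqrt5}+o(1).
\end{equation}

\vspace{2mm}
{\bf Step 4. The chain.}
Let $n=2m+3$. Choose $u$ with $\ep_k=\ep$ for odd $k$, and $\ep_k=\ep'$ for even $k$. We take $\ep'$ so small, in terms of $R$ and $\eta$, that $\eta(u)\le\eta$ and $\ep'\log R\le1$, and that $\|W_k-1\|\le\eta$ for all even $k$ and all $\|A\|\le R$. This is possible by Proposition \ref{structure}.

Start with $A^{(2)}=\diag(0,ma_*)$ and $f_0=e_2$. Let $1\le j\le m$, and suppose that $f_{j-1}\perp e_1$ is a unit eigenvector of $A^{(2j)}$ with eigenvalue $(m-j+1)a_*$. Identify $\mathbb C^3$ with $\mathcal V_j=\spn(f_{j-1},e_{2j+1},e_{2j+2})$ by means of this basis. Define $A^{(2j+2)}$ to be $A_*+(m-j)a_*$ on $\mathcal V_j$, where $A_*$ is the block for the gaps $t_{2j+1},t_{2j+2}$. On the orthogonal complement of $\mathcal V_j$ let it agree with $A^{(2j)}$. Its corner of size $2j$ is then $A^{(2j)}$. Let $f_j\in\mathcal V_j$ be the vector $f$ of the block.

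At the end, $e_1$ and $f_m$ lie in $\ker A^{(n-1)}$. Complete $A$ with $A_{nn}=0$ and the last column $b=\frac R4(e_1+f_m)$. Then $|A^{(n-1)}|\lesssim m$ and $\|A\|^2\le R^2/4+\Oh(m^3)\le R^2$.

For $k=2j+1$, apply Proposition \ref{leading} with a fixed $\rho\asymp m$, and \eqref{cj} on $\spn(f_{j-1},e_{2j+1})$. In operator norm,
\[
W_{2j+1}=1+\I\,\ep Lc_1(\pi_1-\pi_2)+\Oh(\ep m^2),\qquad L=\log\frac1{\ep\rho^2}\asymp\log R,
\]
where $\pi_1,\pi_2$ are the projectors of the $j$-th block. Note that $m\ep L|c_1|\asymp\omega$, while $\ep m^3+n\eta=o(1)\,\omega$. Put $Z=(D_2\cdots D_{n-1})^{-1}C_{n-1}$. Expanding the product \eqref{Wk} gives
\[
Z=1+\sum_{k=2}^{n-2}\Ad(D_{k+1}\cdots D_{n-1})^{-1}(W_k-1)+\Oh(\omega^2).
\]
The matrices $D_{2j+1},D_{2j+2}$ act on $\mathcal V_j$ as the matrices $D_2,D_3$ of the block. So \eqref{block} gives $D_{2j+3}\cdots D_{n-1}f_m=f_j+\Oh(m\delta)$, and then
\[
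f_m^*Zf_m=1+\tfrac{\I}{\sqrt5}\,m\ep Lc_1+o(1)\,\omega+\Oh(\omega^2).
\]
Thus $|f_m^*Zf_m-1|\gtrsim\omega$. Also $Ze_1=e_1$, because $\mathbb Ce_1$ is invariant under $u$ and $A^{(n-1)}$.

Finally, with $N'=\Ad(D_n)A$ we have $\|N-N_0\|=\|\Ad(ZW_{n-1})N'-N'\|$. Lemma \ref{detect}, applied to the vector $(f_m-e_1)/\sqrt2$, yields
\[
\|N-N_0\|\ge\frac R{4\sqrt2}\,|f_m^*Zf_m-1|-2\eta R\gtrsim R\omega .
\]
This completes the proof of Theorem \ref{mainthm}. \qed

\section{The correction map and the Gelfand-Tsetlin actions}\label{sec:nonlinear}

Section \ref{sec:Theta} constructs $\Theta(u)$ from the isomonodromy equation, and Section \ref{sec:top} studies one special solution. Sections \ref{sec:pfTheta} and \ref{sec:pfaction} prove Theorems \ref{Thetathm} and \ref{actionthm}. In our normalization, $\Theta$ is defined by $N(u,A)=N_0(u,\Theta(u,A))$.

\subsection{Construction of the correction map}\label{sec:Theta}

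As in \cite{Xu1,TX}, we send the entries of $u$ to infinity one at a time. Fix $k$, and work in the corner of size $k+1$. Keep $u_1,\dots,u_k$ fixed, and let the last gap $t$ grow from $t_0=t_{k+1}$ to $\infty$. In this section $d=\diag(u_k-u_i)_{i\le k}$ is not rescaled, and $d_1=u_k-u_1$. Write the solution of \eqref{isoeq} as $\Phi(t)=\Delta+\hat b$ with $\Delta=\diag(X,a)$, and put
\[
w=\frac1t-(t+d)^{-1},\qquad s=\log\frac t{t_0},\qquad y=\log\Big(1+\frac{d_1}t\Big).
\]
Then $V=\hat b/t-\widehat{wb}$, and the equation becomes
\begin{equation}\label{blockiso}
\dot X=-\I[w,bb^*],\qquad\dot a=0,\qquad\dot b=\I(a-X)(t^{-1}-w)\,b .
\end{equation}
The variable $y$ decreases from $\eta_k$ to $0$, and $|w|=-\dot y$. Hence
\begin{equation}\label{weights}
\int_{t_0}^\infty|w|\,dt=\eta_k,\qquad\int_{t_0}^\infty s|w|\,dt=\int_{t_0}^\infty y\,\frac{dt}t=\int_0^{\eta_k}\frac{y\,dy}{1-e^{-y}}\le\eta_k+\eta_k^2 .
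\end{equation}

\begin{pro}\label{step}
The limit $U=\lim_{t\to\infty}e^{\I s\Delta(t)}J(t)e^{-\I sA}\in\U(k+1)$ exists. With $A'=UAU^{-1}$,
\begin{equation}\label{exact}
C_{k+1}(A)=C_k(A')\,D_{k+1}(A')\,U .
\end{equation}
Let $\beta'=\beta_k(A')$. If $\eta_k|A|\le1$, then $U=1+\I\hat v+\Rem$ with $|v|\lesssim\eta_k\beta'$ and $\|\Rem\|\lesssim(\eta_k+\eta_k^2)\beta'^2$.
\end{pro}
\begin{proof}
Let $U(t)=e^{\I s\Delta}Je^{-\I sA}$, so that $U(t_0)=1$. Differentiating, and using $JAJ^{-1}=\Delta+\hat b$, we find
\[
\dot UU^{-1}=B_1+B_2,\qquad B_1=-\I\,\Ad(e^{\I s\Delta})\widehat{wb},\qquad B_2=\I\int_0^s\Ad(e^{\I r\Delta})\dot\Delta\,dr .
\]
Both terms are skew-Hermitian, and $B_1$ is block off-diagonal. By \eqref{blockiso}, $\|B_1\|\le2|w||b|$ and $\|B_2\|\le2s|w||b|^2$. Since $|b|\le|A|$, they are integrable by \eqref{weights}. So the limit exists.

Let $\tilde\Phi=\Ad(e^{\I s\Delta})\Phi=U(t)AU(t)^{-1}$. It has the same block diagonal part as $\Phi$. By \eqref{scaling}, $C(tE,\Phi)=D_{k+1}(\tilde\Phi)e^{\I s\Delta}e^{-\I s\Phi}$. So Proposition \ref{iso} and \eqref{Wk} give
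\[
C_{k+1}(A)=C(u(t),\Phi)\,J=C_k(\tilde\Phi)\,W(t)\,D_{k+1}(\tilde\Phi)\,U(t),
\]
where $W(t)$ is the factor $W_k$ of the pair $(u(t),\Phi(t))$. By Proposition \ref{structure}, $W(t)\to1$. This proves \eqref{exact}.

By \eqref{blockiso}, $\frac d{dt}|b|^2=2\,{\rm Re}(\I\,b^*Xwb)$, which has modulus at most $2|A||w||b|^2$. Since $|b|\to\beta'$, we get $|b|\le e^{\eta_k|A|}\beta'\le3\beta'$. Let $U_1$ solve $\dot U_1=B_1U_1$ with $U_1(t_0)=1$. By unitarity,
\[
\|U-U_1(\infty)\|\le\int\|B_2\|\,dt,\qquad\Big\|U_1(\infty)-1-\int B_1\,dt\Big\|\le\Big(\int\|B_1\|\,dt\Big)^2 .
\]
Take $\I\hat v=\int B_1\,dt$ and use \eqref{weights}.
\end{proof}

Now let $A\in\Herm(n)$. Apply Proposition \ref{step} for $k=n-1,n-2,\dots,2$ in turn, each time conjugating the whole current matrix by the resulting $U_k\in\U(k+1)$. The factors $D_j$ with $j\ge k+2$ are $\U(k+1)$-equivariant by \eqref{scaling}. So \eqref{exact} gives, for the final matrix $A'$,
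\[
C(u,A)=D_2(A')\cdots D_n(A')\,U_2\cdots U_{n-1}.
\]
Hence $N(u,A)=N_0(u,A')$, that is,
\begin{equation}\label{ThetaU}
\Theta(u,A)=\Ad(U_2\cdots U_{n-1})A .
\end{equation}
Note that $U_k=1$ if $\beta_k=0$ for the current matrix.

\subsection{Example: a time dependent Euler top}\label{sec:top}

Fix $k$. Equation \eqref{blockiso} has solutions of the form
\[
X=\I x(e_1e_k^*-e_ke_1^*),\qquad a=0,\qquad b=b_1e_1+b_2e_k,
\]
with $x,b_1,b_2$ real. In the variable $y$ it reads
\[
x'=b_1b_2,\qquad b_1'=-\frac{xb_2}{1-e^{-y}},\qquad b_2'=\frac{xb_1}{e^y-1}.
\]
For each $m>0$ there is a solution with $(x,b_1,b_2)=(0,m,m)$ at $y=0$. Indeed, after substituting $x=\int_0^yb_1b_2$, the integral equations for $b_1,b_2$ define a contraction on a short interval. The solution extends to all $y>0$, because $x^2+b_1^2+b_2^2=2m^2$ is conserved.

Let $A_m\in\Herm(n)$ be its value at $y=\eta_k$, extended by zero. Then $\|A_m\|=2m$, and the nonzero eigenvalues of $A_m$ are $\pm\sqrt2\,m$. Since $|x|\le m^2y$, we have $s\Delta\to0$ as $t\to\infty$. All factors in \eqref{ThetaU} other than $U_k$ are trivial, so
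\begin{equation}\label{ThetaAm}
\Theta(u,A_m)=m\big((e_1+e_k)e_{k+1}^*+e_{k+1}(e_1+e_k)^*\big).
\end{equation}
From $y/(1-e^{-y})\le1+y$ we get $|b_i'|\le\sqrt2\,m^3(1+y)$. Hence
\begin{equation}\label{xlow}
b_1,b_2\ge m/2\quad\text{and}\quad x\ge m^2y/4\qquad\text{as long as }3m^2y(1+y)\le1 .
\end{equation}
Finally, a direct computation gives
\begin{equation}\label{energy}
\Big(b_2^2-\frac{x^2}{e^y-1}\Big)'=\frac{x^2}{4\sinh^2(y/2)}\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{Thetathm}}\label{sec:pfTheta}

{\bf Step 1. The upper bound.}
Let $\|A\|\le R$ and $\eta=\eta(u)$. The bound $2R$ is trivial, so assume $\eta R\le1$. Write $U_k=1+\I\hat v_k+\Rem_k$ as in Proposition \ref{step}. The steps that follow the one with index $k$ conjugate by elements of $\U(k)$, so they do not change $\beta_k$. Hence the number $\beta'$ of that step is $\beta_k':=\beta_k(\Theta(u,A))$, and $\sum_k\beta_k'^2\le R^2$.

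Put $Z_2=1$ and $Z_{k+1}=Z_kU_k$, so that $Z_k\in\U(k)$. The matrices $1-Z_k^{-1}$ and $\hat v_k$ have disjoint supports. Therefore
\[
\|Z_{k+1}-1\|=\|U_k-Z_k^{-1}\|\le\big(\|Z_k-1\|^2+\|\hat v_k\|^2\big)^{1/2}+\|\Rem_k\| .
\]
By induction,
\[
\|Z_n-1\|\le\Big(\sum_k\|\hat v_k\|^2\Big)^{1/2}+\sum_k\|\Rem_k\|\lesssim\eta R+(\eta+\eta^2)R^2\lesssim\eta(R+R^2).
\]
By \eqref{ThetaU}, $\|\Theta(u,A)-A\|\le2R\|Z_n-1\|$. This gives the upper bound.

\vspace{2mm}
{\bf Step 2. The lower bound.}
Choose $k$ with $\eta_k=\eta$. For the matrix \eqref{ex1}, equation \eqref{blockiso} gives $X=0$ and $\dot b=\I ab/(t+d_1)$. So $\Theta(u)$ multiplies the $(1,k+1)$ entry by $e^{-\I a\eta}$. This gives the lower bound $R\min\{1,\eta R\}$ for every $R$, which is enough if $\eta\ge1$.

If $\eta\le1$, take also $A_m$ with $m=R/2$. By \eqref{xlow} and \eqref{energy},
\[
b_2(\eta)^2-m^2\ge\int_0^\eta\frac{x^2\,dy}{4y^2}\ge\frac{m^4}{64}\min\Big\{\eta,\frac1{6m^2}\Big\}.
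\]
Since $|b_2+m|\le3m$, formula \eqref{ThetaAm} gives
\[
\|\Theta(u,A_m)-A_m\|\ge|b_2(\eta)-m|\gtrsim R\min\{1,\eta R^2\}.
\]
The two examples together prove the theorem. \qed

\subsection{Proof of Theorem \ref{actionthm}}\label{sec:pfaction}

Translate $u$ so that $u_k=0$. Put
\[
\kappa=\frac{u_k-u_1}{u_{k+1}-u_1}=1-e^{-\eta_k},\qquad\Omega=\lambda^{(n)}_1(A)-\lambda^{(n)}_n(A).
\]
By Proposition \ref{Xuprop}, the numbers $\mu^{(k)}_i(\nu(u,2\pi A))/2\pi$ are the $\lambda^{(k)}_i(\Theta(u,A))$. So it is enough to prove, for both signs and all $i$, that
\begin{equation}\label{goal}
\lambda^{(k)}_i(\pm\Theta(u,A))\le\lambda^{(k)}_i(\pm A)+\sqrt\kappa\,\Omega .
\end{equation}

{\bf Step 1. A monotone pencil.}
In \eqref{isoeq} we have $[u,V]=[\dot u,\Phi]$. So for every real $x$,
\[
\frac d{dt}(\Phi+xu)=\I[V+x\dot u,\Phi+xu]+x\dot u .
\]
The commutator does not affect the eigenvalues. If $\dot u\ge0$ and $x\ge0$, it follows that all the ordered eigenvalues of $\pm\Phi-xu$ are nonincreasing.

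Let $u'\in U_{\rm id}$ have $u'_k=0$ and gaps $t_j'=T^{2(j-k)-1}$. For large $T$ we have $u'\ge u$, and $\eta(u')\to0$ as $T\to\infty$. Transport $A$ by \eqref{isoeq} along the segment from $u$ to $u'$, and call the result $\Phi'$. The $k\times k$ corner of $-xu'$ is nonnegative. So monotonicity and Cauchy interlacing give
\[
\lambda^{(n)}_i(\pm A-xu)\ge\lambda^{(n)}_i(\pm\Phi'-xu')\ge\lambda^{(k)}_i(\pm\Phi').
\]
Since $N(u',\Phi')=N(u,A)$, the matrices $\Theta(u',\Phi')$ and $\Theta(u,A)$ have the same image under the Gelfand-Tsetlin map. Moreover $\|\Theta(u',\Phi')-\Phi'\|\to0$ as $T\to\infty$, by Theorem \ref{Thetathm}. Therefore
\begin{equation}\label{pencil}
\lambda^{(k)}_i(\pm\Theta(u,A))\le\lambda^{(n)}_i(\pm A-xu)\qquad\text{for all }x\ge0 .
\end{equation}

{\bf Step 2. The choice of $x$.}
Let $\mathcal V\subset\mathbb C^k$ be spanned by orthonormal eigenvectors of $\pm A^{(k)}$ for the eigenvalues $\lambda^{(k)}_j(\pm A)$, $j\ge i$. The subspace $\mathcal V\oplus\mathbb C^{n-k}$ has codimension $i-1$. A unit vector in it has the form $v=\sqrt{1-s^2}\,v_1+sv_2$, with unit vectors $v_1\in\mathcal V$, $v_2\in\mathbb C^{n-k}$ and $0\le s\le1$. The matrix $vv^*-v_1v_1^*$ has eigenvalues $s$, $-s$ and $0$. Hence
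\[
v^*(\pm A)v\le\lambda^{(k)}_i(\pm A)+s\,\Omega,\qquad-v^*uv\le(u_{k+1}-u_1)(\kappa-s^2).
\]
Choose $x$ with $x(u_{k+1}-u_1)=\Omega/(2\sqrt\kappa)$. Then
\[
v^*(\pm A-xu)v\le\lambda^{(k)}_i(\pm A)+\Omega\Big(\sqrt\kappa-\frac{(s-\sqrt\kappa)^2}{2\sqrt\kappa}\Big).
\]
The min-max principle and \eqref{pencil} now give \eqref{goal}.

\vspace{2mm}
{\bf Step 3. Sharpness.}
Take $A_m$ from Section \ref{sec:top}, with $3m^2\eta_k(1+\eta_k)=1$. Here $\Omega=2\sqrt2\,m$. By \eqref{ThetaAm} and \eqref{xlow}, $\lambda^{(k)}_1(\Theta(u,A_m))=0$ and $\lambda^{(k)}_1(A_m)\ge m^2\eta_k/4$. Since $\kappa\le\min\{1,\eta_k\}$, the difference divided by $\Omega$ is at least
\[
\frac1{8\sqrt6}\sqrt{\frac{\eta_k}{1+\eta_k}}\ge\frac{\sqrt\kappa}{8\sqrt{12}}>\frac{\sqrt\kappa}{28}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{Ginzburg-Weinstein via Gelfand-Zeitlin}, J. Differential Geom. 76 (2007), 1--34.

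\bibitem{ANXZ} A. Alekseev, A. Neitzke, X. Xu and Y. Zhou, \emph{WKB asymptotics of Stokes matrices, spectral curves and rhombus inequalities}, arXiv:2403.17906.

\bibitem{Boalch} P. Boalch, \emph{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. 146 (2001), 479--506.

\bibitem{FR} H. Flaschka and T. Ratiu, \emph{A convexity theorem for Poisson actions of compact Lie groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 787--809.

\bibitem{GW} V. Ginzburg and A. Weinstein, \emph{Lie-Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. 5 (1992), 445--453.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{The Gelfand-Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983), 106--128.

\bibitem{Jimbo} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. Res. Inst. Math. Sci. 18 (1982), 1137--1161.

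\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981), 306--352.

\bibitem{Kato} T. Kato, \emph{Smooth operators and commutators}, Studia Math. 31 (1968), 535--546.

\bibitem{Liu} G. Y. Liu, \emph{Caterpillar degenerations of spectral curves and double Gelfand-Zeitlin geometry}, arXiv:2609.14423.

\bibitem{TX} Q. Tang and X. Xu, \emph{The boundary condition for some isomonodromy equations}, arXiv:2402.07269.

\bibitem{Xu1} X. Xu, \emph{Regularized limits of Stokes matrices, isomonodromy deformation and crystal basis}, arXiv:1912.07196.

\bibitem{Xu} X. Xu, \emph{The Alekseev-Meinrenken diffeomorphism arising from the Stokes phenomenon}, arXiv:2401.12792.

\end{thebibliography}

\end{document}
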